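\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tc}{T_{\mathrm c}}
\newcommand{\E}{\mathbb E}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Response theory of spectral modes in restricted Boltzmann machines for magnetization reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakening one singular mode of a restricted Boltzmann machine (RBM) changes the mean squared magnetization that it reconstructs from Ising configurations. A recent numerical study found that the mode with the largest uniform contribution matters more than the leading mode. We derive the response law behind this rule, prove the rule for a large class of networks, and show that it is not universal. We treat spin-flip symmetric RBMs whose weights have bounded absolute row and column sums. At and above the critical temperature, the effect of a finite attenuation is an explicit quartic polynomial in its strength. On an $L\times L$ lattice the error is $O(L^{-1/8})$ in units of the observable, times a shape factor of the mode. At every temperature, four site profiles of the intact network give the linear response of all modes. In every convolutional RBM with a nonzero filter sum, at every temperature, the uniform mode has a larger effect than any other mode, for all strengths outside a set whose measure vanishes as $L$ grows. Finally, we construct two exact representations of the Ising model with the same Gram matrix that rank the same two modes in opposite orders, by arbitrarily large factors. No criterion computed from that matrix can therefore be correct for all networks.
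\end{abstract}

\section{Introduction}

A learned model of a magnet is more useful when one can say which of its parameters hold the magnetic order. Restricted Boltzmann machines (RBMs) for the square-lattice Ising model are a convenient place to ask this question. They can be trained to reproduce thermal averages \cite{torlai}, and hidden units placed on bonds represent the Ising distribution exactly \cite{chen,puente}. Singular modes of the weights organize the learning process \cite{decelle}, and sums of weights over sites carry thermodynamic information \cite{gu}.

The size of a parameter need not measure its importance. Network compression therefore uses first-order, Fisher-weighted and second-order scores \cite{molchanov,hsu,safari}, which come from local expansions of a loss. For RBMs, the one-step reconstruction has recently been expanded around zero weights, for data with one latent spike \cite{natzuka}. These expansions do not control a finite change of large weights acting on critically correlated spins.

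The closest work is the numerical study of Garc\'ia Venegas et al.\ \cite{source}. It compares the \emph{leader}, which has the largest singular value, with the \emph{carrier}, which contributes most to the weight response in the uniform direction. The two differed in 44 of 100 trained networks with $L=20$ or $40$. In each of these, weakening the carrier damaged the reconstructed $\langle m^2\rangle$ more, at both strengths tested. We call this ordering the \emph{carrier rule}. The experiment leaves open whether it persists at other sizes, temperatures and strengths. It also could not separate uniform contribution from alignment alone, since these agreed in 99 networks.

In this paper, we treat the same intervention analytically. Theorem~\ref{thm:quartic} gives the size of the effect at finite strength for $T\ge\Tc$, without assuming translation invariance or small weights. Theorem~\ref{thm:score} gives a mode score at every temperature. Theorem~\ref{thm:conv} proves the carrier rule for convolutional networks, against all competing modes at once. Theorem~\ref{thm:nogo} shows that the rule can fail in a perfect model of the data, and that no other function of $W\tp W$ can repair it.

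\section{Model and methods}

\subsection{Ising configurations and RBMs}
\label{sec:model}

We draw $\bm s\in\{\pm1\}^N$, $N=L^2$, from the zero-field Ising ferromagnet on the $L\times L$ torus at $\beta=J/k_BT$. We write
\[
 m=N^{-1}\sum_i s_i,\qquad \rho^2=\E m^2,\qquad \bm u_0=\bm1/\sqrt N .
\]
Vector norms are $|\cdot|_p$, and $\|X\|_p=(\E|X|^p)^{1/p}$. We use the Griffiths and FKG inequalities \cite{fv} throughout.

The matrix $\E[s_is_k]$ has nonnegative entries and row sums $N\rho^2$. Hence $\rho\ge1/L$, and its largest eigenvalue is $N\rho^2$, with eigenvector $\bm u_0$. At $\Tc$, the magnetization at the center of a plus box of side $n$ is $O(n^{-1/8})$ \cite{chi}. Enclosing two sites in disjoint plus boxes, and using monotonicity in $T$, gives
\begin{equation}
 \varepsilon:=\rho+L^{-1/2}=O(L^{-1/8})\qquad\text{uniformly for }T\ge\Tc .
\end{equation}

For $T<\Tc$, let $m_*>0$ be the spontaneous magnetization. Let $\bm s^+$ follow the torus measure conditioned on plus spins along one row and one column, coupled so that $\bm s\le\bm s^+$. Spatial averages of local functions of $\bm s^+$ converge in probability to their values in the infinite plus state \cite{fv}. In particular $m(\bm s^+)\to m_*$, so symmetry gives $|m|\le m_*+o(1)$. Also $\liminf\rho^2\ge m_*^2$, because this holds with free boundaries \cite{cm} and closing the torus increases correlations. Therefore $|m|\to m_*$ in probability.

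An RBM with $0/1$ units, weights $W$ and biases $\bm a=-\frac12W\tp\bm1$, $\bm b=-\frac12W\bm1$ is invariant under a global flip. We call it \emph{centered}. In $\pm1$ variables, with $K=W/4$, one reconstruction step $\bm s\to\bm h\to\bm s'$ samples conditionally independent units with means
\begin{equation}
 \E[h_j\mid\bm s]=p_j:=\tanh(K\bm s)_j,\qquad
 \E[s_i'\mid\bm h]=\tanh\phi_i,\qquad \bm\phi=K\tp\bm h .
\end{equation}
Our networks are centered and satisfy
\begin{equation}
 \max_j\sum_i|K_{ji}|\le\Lambda,\qquad \max_i\sum_j|K_{ji}|\le\Lambda .
 \label{eq:schur}
\end{equation}
The number of hidden units is arbitrary, and $K$ may be dense. Both $K$ and $(|K_{ji}|)$ have norm at most $\Lambda$ on every $\ell^p$. Constants depend only on $\Lambda$ unless stated otherwise, and also on $T$ in the ordered phase.

A network is \emph{exact} if its visible marginal, proportional to $\prod_j\cosh(K\bm s)_j$, is the Ising distribution.

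\subsection{Mode attenuation and observable errors}

Let $W=\sum_r\sigma_r\bm u_r\bm v_r\tp$ and $q_r=(\bm u_0\cdot\bm v_r)^2$. The leader is $r=1$, and the carrier $r=*$ maximizes $\sigma_r^2q_r$. The intervention of Ref.~\cite{source} subtracts $\kappa\bm u_r\bm v_r\tp$ and compensates the biases. It maps centered networks to centered networks, and equals
\begin{equation}
 K\longmapsto K(I-t\bm v\bm v\tp),\qquad \bm v=\bm v_r,\quad t=t_r=\kappa/\sigma_r .
\end{equation}
We allow any unit vector $\bm v$ and any $t\in[0,1]$.

Let $M_0$ be the mean of $m(\bm s')^2$ for the intact network, and let $M_0+\Delta_v(t)$ be its value after attenuation. The reconstruction error $|M_0+\Delta_v(t)-\rho^2|$ differs from $|\Delta_v(t)|$ by at most the intact error $|M_0-\rho^2|$. An exact network has $M_0=\rho^2$, so its error after attenuation is $|\Delta_v(t)|$.

\subsection{Response profiles}

Put $\bm z=K\bm v$ and $d_j=1-p_j^2$. Three scalars describe the input, the visible field and the output of the intact network:
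\begin{equation}
 x=\frac{\bm v\cdot\bm s}{\sqrt N},\qquad
 y(\bm h)=\frac{\bm v\cdot\bm\phi}{\sqrt N}=\frac{\bm z\cdot\bm h}{\sqrt N},\qquad
 f(\bm h)=\frac1N\sum_i\tanh\phi_i .
\end{equation}
They are bounded and odd, so their means vanish. We define four site profiles that do not depend on the mode:
\begin{equation}
 g_i=\E\sech^2\phi_i,\quad
 \gamma_i=N\,\E\Cov(\phi_i,f\mid\bm s),\quad
 \xi_i=\frac{\E[fs_i]}{\rho^2},\quad
 \psi_i=\frac{\E[f\phi_i]}{\rho^2}.
\end{equation}
The first two measure the sensitivity of the visible and hidden layers. The last two measure how strongly the input and the field follow the output. For a profile $\bm\pi$, write $\pi(\bm v)=\bm\pi\cdot\bm v/\sqrt N$. We abbreviate
\begin{equation}
 G=g(\bm v),\qquad \Gamma=\gamma(\bm v),\qquad D=\sum_jz_j^2\,\E d_j,\qquad
 \nu=|\bm v|_1|\bm v|_4^2 .
\end{equation}
H\"older's inequality gives $\nu\ge1$. This \emph{shape factor} equals one for any vector of constant modulus on its support, whether extended or localized. It is also bounded for plane waves.

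\subsection{Fluctuation bounds}

For a function $F$ of $\pm1$ variables, let $\delta_i(F)$ be half the largest change caused by flipping variable $i$. Set $[F]^2=N\sum_i\delta_i(F)^2$. The variance form of the next lemma goes back to Newman \cite{newman}. Martingale and coupling bounds of this kind are developed in Ref.~\cite{cckr}.

\begin{lemma}\label{lem:fluct}
Let $F$ be a function of $\bm s$.
\begin{enumerate}
\item[(a)] At every $T$ and $L$, $\|F-\E F\|_4\le4[F]\rho$.
\item[(b)] For $T<\Tc$, there is a sequence $\zeta_L\to0$, independent of $F$, such that
$\E\bigl[\mathbf 1_{m>0}\,|F(\bm s)-\E F(\bm s^+)|\bigr]\le\zeta_L[F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\sum_i\delta_i(F)s_i$, so that $\ell\pm F$ are increasing. Reveal the spins in order. The $k$th Doob martingale increment of $F$ is $(s_k-\E[s_k\mid s_{<k}])A_k(F)$, where
\[
 2A_k(F)=\E[F\mid s_{<k},s_k=1]-\E[F\mid s_{<k},s_k=-1].
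\]
FKG for the conditioned measure gives $A_k(\ell\pm F)\ge0$, that is, $|A_k(F)|\le A_k(\ell)$. Thus $F-\E F$ is a martingale transform of $\ell$ with multipliers in $[-1,1]$. Burkholder's inequality \cite{burkholder} gives $\|F-\E F\|_4\le3\|\ell\|_4$. Lebowitz's inequality \cite{lebowitz} gives $\E\ell^4\le3(\E\ell^2)^2$. Since $\E\ell^2\le[F]^2\rho^2$, part (a) follows.

For (b), the same martingale comparison gives $\Var F(\bm s^+)\le\Var\ell(\bm s^+)$. The covariance matrix of $\bm s^+$ has entries in $[0,1]$, so its squared Frobenius norm is at most $N^2\Var m(\bm s^+)$. Hence
\[
 \Var F(\bm s^+)\le[F]^2\bigl(\Var m(\bm s^+)\bigr)^{1/2}=o(1)[F]^2 .
\]
The coupled configurations disagree on a fraction $\tau=(m(\bm s^+)-m(\bm s))/2$ of the sites. By Cauchy--Schwarz, $|F(\bm s)-F(\bm s^+)|\le2[F]\sqrt\tau$. Finally, $\tau\mathbf 1_{m>0}\to0$ in probability.
\end{proof}

For a function $F$ of $\bm h$, let $\widetilde F$ be its multilinear extension. Then $\E[F\mid\bm s]=\widetilde F(\bm p)$ and $|\partial_j\widetilde F|\le\delta_j(F)$. Consequently
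\begin{equation}
 |\widetilde F(\bm p)-\widetilde F(\bm p')|\le\frac{[F]\,|\bm p-\bm p'|_2}{\sqrt N},\qquad
 [\widetilde F(\bm p(\cdot))]\le\Lambda[F],\qquad
 \|F-\widetilde F(\bm p)\|_4\le\frac{C[F]}{L}.
 \label{eq:hidden}
\end{equation}
The last estimate is the bounded-differences inequality for independent variables \cite{blm}, and holds for any means $\bm p$. Since $1/L\le\rho$, Lemma~\ref{lem:fluct} extends to functions of $\bm h$, with different constants.

\subsection{Expansion of the reconstruction}

After attenuation, the hidden means and the visible fields are
\[
 p_j^t=\tanh\bigl((K\bm s)_j-t\sqrt N\,xz_j\bigr),\qquad
 \phi_i^t=\phi_i(\bm h^t)-t\sqrt N\,y(\bm h^t)v_i .
\]
We sample $\bm h$ and $\bm h^t$ from the same independent uniform variables, one per hidden unit. Put $\mu_t=N^{-1}\sum_i\tanh\phi_i^t$, $\iota=\sqrt N|\bm v|_4^2\ge1$, and
\[
 \widehat G(\bm h)=\frac1{\sqrt N}\sum_iv_i\sech^2\phi_i,\qquad
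 \widehat\Gamma(\bm s)=\sqrt N\sum_jz_jd_j\,\partial_j\widetilde f(\bm p),\qquad
 \widehat D(\bm s)=\sum_jz_j^2d_j .
\]
These three functions are bounded and even, with means $G$, $\Gamma$ and $D$. For the second, note that $\Cov(h_j,f\mid\bm s)=d_j\partial_j\widetilde f(\bm p)$.

\begin{lemma}\label{lem:exp}
We have $[x],[y],[f],[\widehat G],[\widehat\Gamma]\le C$ and $[\widehat D]\le C\iota$. The differences $y(\bm h^t)-y(\bm h)$ and $\widehat G(\bm h^t)-\widehat G(\bm h)$ are $O(t|x|)$ plus terms of $L^4$ norm $O(1/L)$. Moreover,
\begin{align}
 \mu_t&=f(\bm h)-tx\widehat\Gamma-t\,y(\bm h^t)\widehat G(\bm h^t)
   +O\bigl(t^2x^2+t^2y(\bm h^t)^2\bigr)+Z,\label{eq:mu}\\
 y(\bm h^t)&=y(\bm h)-tx\widehat D+O(\iota x^2)+Z',\label{eq:y}\\
 \Delta_v(t)&=\E\mu_t^2-\E f^2+O(\rho/N),\label{eq:noise}
\end{align}
where $\|Z\|_2\le C\rho L^{-1/2}$ and $\|Z'\|_2\le C\sqrt\iota\,\rho L^{-1/2}$.
\end{lemma}

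\begin{proof}
Let $H_{jk}=\sum_i|K_{ji}K_{ki}|$. This symmetric matrix has row sums at most $\Lambda^2$. Since $|\tanh'|,|\tanh''|\le1$,
\[
 |\partial_j\widetilde f|\le\frac1N\sum_i|K_{ji}|\le\frac\Lambda N,\qquad
 |\partial_j\partial_k\widetilde f|\le\frac{H_{jk}}N,\qquad
 \delta_j(\widehat G)\le\frac1{\sqrt N}\sum_i|K_{ji}v_i| .
\]
Both $\delta_i(p_j)$ and $\delta_i(d_j)$ are at most $|K_{ji}|$. Therefore
\[
 \delta_i(\widehat\Gamma)\le\frac1{\sqrt N}\sum_k|K_{ki}|\Bigl(\Lambda|z_k|+\sum_jH_{kj}|z_j|\Bigr),\qquad
 \delta_i(\widehat D)\le\sum_j|K_{ji}|z_j^2 .
\]
With \eqref{eq:schur}, these inequalities give the bounds on $[\,\cdot\,]$. Next,
\begin{equation}
 |p_j^t-p_j|\le t\sqrt N|xz_j|,\qquad
 p_j^t-p_j=-t\sqrt N\,xz_jd_j+O(t^2Nx^2z_j^2).
 \label{eq:p}
\end{equation}
The first inequality and \eqref{eq:hidden} give the statement about the two differences.

Taylor expansion of the visible activations, with $\sum_iv_i^2=1$, gives
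\[
 \mu_t=f(\bm h^t)-t\,y(\bm h^t)\widehat G(\bm h^t)+O(t^2y(\bm h^t)^2).
\]
Taylor expansion of $\widetilde f$ and \eqref{eq:p} give
\[
 \E[f(\bm h^t)-f(\bm h)\mid\bm s]=-tx\widehat\Gamma+O(t^2x^2).
\]
Let $Z$ be the deviation of $f(\bm h^t)-f(\bm h)$ from this conditional mean, and let $I_j$ indicate that $h_j^t\ne h_j$. Then
\begin{equation}
 \E[I_j\mid\bm s]\le\sqrt N|xz_j|,\qquad \sum_j\E[I_j\mid\bm s]\le\Lambda N|x| .
 \label{eq:flips}
\end{equation}
Resample the $j$th uniform variable. If $I_j=0$ both before and after, $Z$ changes by at most $4N^{-1}\sum_kH_{jk}I_k$. Otherwise it changes by at most $4\Lambda/N$. We also have $\sum_j(\sum_kH_{jk}I_k)^2\le\Lambda^4\sum_kI_k$. The Efron--Stein inequality \cite{blm} and \eqref{eq:flips} now give $\E[Z^2\mid\bm s]\le C|x|/N$. Thus $\E Z^2\le C\rho/N\le C\rho^2/L$, which proves \eqref{eq:mu}.

For \eqref{eq:y}, use $\sqrt N\sum_j|z_j|^3\le\sqrt N|\bm z|_2|\bm z|_4^2\le\Lambda^3\iota$. By \eqref{eq:p}, the conditional mean of $y(\bm h^t)-y(\bm h)$ is $-tx\widehat D+O(\iota x^2)$. Its conditional variance is at most $4N^{-1}\sum_jz_j^2\E[I_j\mid\bm s]\le C\iota|x|/N$.

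Finally, $\E[m(\bm s')^2\mid\bm s,\bm h^t]=\mu_t^2+N^{-2}\sum_i\sech^2\phi_i^t$. We have
\[
 \sum_i|\phi_i^t-\phi_i|\le2\Lambda\sum_jI_j+N|y(\bm h^t)| .
\]
The right side has mean $O(N\rho)$, by \eqref{eq:flips} and Lemma~\ref{lem:fluct}(a). This proves \eqref{eq:noise}.
\end{proof}

\section{Results}

\subsection{Finite attenuation at and above the critical temperature}

Define
\begin{equation}
 P_t=f-t(\Gamma x+Gy)+t^2GDx,\qquad Q_v(t)=\E P_t^2-\E f^2 .
 \label{eq:Q}
\end{equation}
The polynomial $Q_v$ has degree at most four. Its coefficients involve only the intact network, so one set of intact samples serves all modes and strengths.

\begin{theorem}\label{thm:quartic}
For every centered network satisfying \eqref{eq:schur}, every unit vector $\bm v$ and every $t\in[0,1]$,
\begin{align}
 |\Delta_v(t)-Q_v(t)|&\le C\nu\,\varepsilon\rho^2,\label{eq:law}\\
 |\Delta_v(t)|&\le C(|G|+|\Gamma|+\varepsilon)\rho^2 .\label{eq:screen}
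\end{align}
These bounds hold at every $L$ and $T$. For $T\ge\Tc$, $\varepsilon=O(L^{-1/8})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:fluct}(a) and \ref{lem:exp}, each of
\[
 x,\quad y(\bm h),\quad y(\bm h^t),\quad f,\quad \widehat\Gamma-\Gamma,\quad \widehat G(\bm h^t)-G
\]
has $L^4$ norm $O(\rho)$. A product of two of them has $L^2$ norm $O(\rho^2)$. Hence \eqref{eq:mu} gives
\begin{equation}
 \|\mu_t-f+t\Gamma x+tG\,y(\bm h^t)\|_2\le C\varepsilon\rho .
 \label{eq:half}
\end{equation}
In particular $\|\mu_t\|_2\le C\rho$ and $\|\mu_t-f\|_2\le C(|G|+|\Gamma|+\varepsilon)\rho$. Together with \eqref{eq:noise} and $\rho/N\le\rho^3$, this proves \eqref{eq:screen}.

Since $\|\widehat D-D\|_4\le C\iota\rho$, Eq.~\eqref{eq:y} gives $\|y(\bm h^t)-y+tDx\|_2\le C\iota\varepsilon\rho$. Also $|G|\le|\bm v|_1/\sqrt N$, so $|G|\iota\le\nu$. Substitution in \eqref{eq:half} yields $\|\mu_t-P_t\|_2\le C\nu\varepsilon\rho$. Both variables have norm $O(\rho)$, and \eqref{eq:law} follows.
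\end{proof}

The theorem supplies a selection rule: choose the mode that maximizes $|M_0+Q_{v_r}(t_r)-\rho^2|$. For $T\ge\Tc$ and bounded shape factors, the error it causes is within $O(L^{-1/8}\rho^2)$ of the largest possible, in every network of our class.

There is also a lower bound. The coefficient of $t^4$ in $Q_v$ is $G^2D^2\E x^2$. Here $D\ge|K\bm v|_2^2\sech^2\Lambda$ and $\E x^2\ge q\rho^2$, with $q=(\bm u_0\cdot\bm v)^2$. Factor $Q_v$, use $Q_v(0)=0$, and project its other three roots onto $[0,1]$. This gives $\tau_1,\tau_2,\tau_3\in[0,1]$ such that
\begin{equation}
 |Q_v(t)|\ge\rho^2\,qG^2|K\bm v|_2^4\,\sech^4\Lambda\;\,t\prod_{k=1}^3|t-\tau_k| .
 \label{eq:lower}
\end{equation}
Take $T\ge\Tc$ and a mode with bounded $\nu$ and with $q$, $|G|$ and $\sigma$ bounded below. By \eqref{eq:law}--\eqref{eq:lower}, it has a larger effect than every mode with $G,\Gamma\to0$, except for strengths in four shrinking intervals. No lattice symmetry of the network is needed for this conclusion.

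\subsection{A mode score at every temperature}

Define
\begin{equation}
 \mathcal S_v=\gamma(\bm v)\xi(\bm v)+g(\bm v)\psi(\bm v),\qquad
 \Omega_v=g(\bm v)^2+\gamma(\bm v)^2+\xi(\bm v)^2+\psi(\bm v)^2 .
\end{equation}

\begin{theorem}\label{thm:score}
Fix $T$. Assume that $\nu$ is bounded if $T\ge\Tc$, and that $M_0\ge\rho^2/2$ if $T<\Tc$. As $L\to\infty$, uniformly in the network, $\bm v$ and $t$,
\begin{equation}
 \Delta_v(t)/\rho^2=-2t\,\mathcal S_v+O(t^2\Omega_v)+o(1).
 \label{eq:score}
\end{equation}
Moreover, $\sum_r\Omega_{v_r}\le C$.
\end{theorem}

\begin{proof}
We have $\E[fx]=\rho^2\xi(\bm v)$ and $\E[fy]=\rho^2\psi(\bm v)$. Since $f,x,y$ have $L^2$ norms $O(\rho)$ and $G,\Gamma$ are bounded, all four overlaps are bounded over unit vectors. Each profile thus has norm $O(\sqrt N)$, and Bessel's inequality bounds $\sum_r\Omega_{v_r}$.

For $T\ge\Tc$, expand \eqref{eq:Q}. The linear term is $-2t\rho^2\mathcal S_v$. The other terms are $O\bigl(t^2\rho^2(G^2+\Gamma^2+|G\xi(\bm v)|)\bigr)$. Now apply \eqref{eq:law}.

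For $T<\Tc$, let $\varsigma$ be the sign of $m$. Lemma~\ref{lem:fluct}(b) and flip symmetry give constants $x_+,y_+,f_+$ such that
\[
 (x,y,f)=\varsigma(x_+,y_+,f_+)+o(1),\qquad \widehat G=G+o(1),\qquad \widehat\Gamma=\Gamma+o(1).
\]
The errors vanish uniformly in $L^1$, and hence in $L^2$ by boundedness. Replacing $\bm h$ by $\bm h^t$ changes $y$ and $\widehat G$ by $O(t|x_+|)+o(1)$. Equation~\eqref{eq:mu} becomes
\[
 \varsigma\mu_t=f_+-t(\Gamma x_++Gy_+)+O\bigl(t^2(x_+^2+y_+^2+|Gx_+|)\bigr)+o(1).
\]
Squaring and averaging gives
\begin{align}
 \Delta_v(t)&=-2tf_+(\Gamma x_++Gy_+)+O\bigl(t^2(x_+^2+y_+^2+G^2)\bigr)+o(1),\notag\\
 |\Delta_v(t)|&\le C(|x_+|+|y_+|)+o(1).\label{eq:ordered}
\end{align}
Here $f_+x_+=\rho^2\xi(\bm v)+o(1)$ and $f_+y_+=\rho^2\psi(\bm v)+o(1)$. The hypothesis on $M_0$, which has not been used so far, gives $f_+^2\ge m_*^2/2+o(1)$. Therefore $x_+^2+y_+^2\le C\Omega_v+o(1)$, and \eqref{eq:score} follows.
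\end{proof}

The law simplifies when the profiles are nearly constant over sites. Denote site averages by bars. Let $\eta_r$ be the largest of the four numbers $|\pi(\bm v_r)-\bar\pi\,\bm u_0\cdot\bm v_r|$. By Bessel's inequality, $\sum_r\eta_r^2$ is at most the sum of the four site variances. With $\Theta=\bar\gamma\bar\xi+\bar g\bar\psi$, Eq.~\eqref{eq:score} reads
\begin{equation}
 \frac{\Delta_{v_r}(t_r)}{\rho^2}=-\frac{2\kappa}{\sigma_r}
 \Bigl[\Theta q_r+O\bigl(t_rq_r+\eta_r\sqrt{q_r}+\eta_r^2\bigr)\Bigr]+o(1).
 \label{eq:flat}
\end{equation}
When $\Theta\ne0$ and the remainders are small, modes at equal $\kappa$ are therefore ranked by $q_r/\sigma_r$, rather than by the uniform contribution $\sigma_r^2q_r$. The carrier still comes before the leader, because $\sigma_*^2q_*\ge\sigma_1^2q_1$ implies
\begin{equation}
 \frac{q_*}{\sigma_*}\ge\Bigl(\frac{\sigma_1}{\sigma_*}\Bigr)^3\frac{q_1}{\sigma_1}.
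\end{equation}

\subsection{The carrier rule in convolutional networks}

A \emph{convolutional} network consists of all lattice translates of finitely many finitely supported filters. The filters may have arbitrary real entries and do not depend on $L$. Let $S_\ell$ be the sum of filter $\ell$. Then $\bm u_0$ is a singular vector and $|K\bm u_0|_2^2=\sum_\ell S_\ell^2$. We choose a singular basis containing $\bm u_0$, which is then the carrier.

\begin{theorem}\label{thm:conv}
Fix a centered convolutional network with some $S_\ell\ne0$, and fix any $T>0$. Constants may depend on both.
\begin{enumerate}
\item[(a)] Uniformly over unit $\bm v\perp\bm u_0$ and $t\in[0,1]$, $\Delta_v(t)=o(\rho^2)$. For $T\ge\Tc$, it is $O(L^{-1/8}\rho^2)$.
\item[(b)] For $T\ge\Tc$, there are $c>0$ and $\tau_1,\tau_2,\tau_3\in[0,1]$, the latter depending on $L$, such that
\[
 |\Delta_{u_0}(t)|/\rho^2\ge c\,t\prod_{k=1}^3|t-\tau_k|-CL^{-1/8}.
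\]
For $T<\Tc$, $\Delta_{u_0}(t)$ converges to an analytic function with finitely many zeros in $[0,1]$.
\end{enumerate}
Consequently, at $\kappa=t\sigma_*$, the carrier shifts the reconstructed $\langle m^2\rangle$ more than every other mode with $\sigma_r\ge\kappa$, for all $t\in[0,1]$ outside a set of measure $o(1)$. For $T\ge\Tc$, this measure is $O(L^{-1/32})$. If $M_0-\rho^2=o(\rho^2)$, the carrier also produces the largest error, outside a set of measure $o(1)$.
\end{theorem}

\begin{proof}
Translation invariance makes all profiles constant. For $\bm v\perp\bm u_0$ we get $G=\Gamma=0$, and \eqref{eq:screen} proves (a) for $T\ge\Tc$. We also get $\E[mx]=\E[my]=0$. Below $\Tc$ this forces $x_+,y_+\to0$ uniformly, and \eqref{eq:ordered} applies.

For $\bm v=\bm u_0$ we have $q=\nu=1$ and $G\ge\sech^2\Lambda$. Equations~\eqref{eq:law} and \eqref{eq:lower} prove (b) for $T\ge\Tc$.

For $T<\Tc$, note that $x=m$ and that $\sqrt Nz_j=S_\ell$ for a unit of type $\ell$. Work on the event $m>0$. By \eqref{eq:hidden}, replacing $m$ by $m_*$ in the hidden fields changes $y(\bm h^t)$ and $\mu_t$ by $o(1)$. After this replacement, $y(\bm h^t)$ is an average of local functions. By Lemma~\ref{lem:fluct}(b), it converges to
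\[
 Y(t)=\sum_\ell S_\ell\,\E^+\tanh\bigl((K\bm s)_{\ell,0}-tm_*S_\ell\bigr),
\]
where $\E^+$ refers to the infinite plus state. Replacing $y(\bm h^t)$ by $Y(t)$ makes $\mu_t$ an average of local functions too. It converges to
\[
 \Psi(t)=\E^+\tanh\bigl(\phi_0(\bm h^t)-tY(t)\bigr),
\]
with hidden fields $(K\bm s)_{\ell,j}-tm_*S_\ell$. By symmetry, $\Delta_{u_0}(t)\to\Psi(t)^2-\Psi(0)^2$.

The function $\Psi$ is a finite sum over local configurations of analytic functions, so it is real analytic on $\mathbb R$. As $t\to+\infty$, $Y(t)\to-\sum_\ell|S_\ell|<0$ while $\phi_0$ stays bounded. Hence $\Psi(t)\to1$, whereas $|\Psi(0)|\le\tanh\Lambda<1$. Thus $\Psi^2-\Psi(0)^2$ is not identically zero and has finitely many zeros in $[0,1]$.

For the final statements with $T\ge\Tc$, the product in (b) is at least $d^4$ when $t$ is at distance at least $d$ from $0,\tau_1,\tau_2,\tau_3$. Take $d$ to be a large multiple of $L^{-1/32}$. For $T<\Tc$, use pointwise convergence. Errors and shifts differ by at most $|M_0-\rho^2|$, so the statement about errors follows with $d\to0$ slowly enough.
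\end{proof}

The theorem covers exact networks in which the leader and the carrier are as far apart as possible. Fix $0\le\vartheta<2$. On each bond, put two hidden units with weights $(\alpha,\alpha)$ and one with weights $(\vartheta\alpha,-\vartheta\alpha)$. The network is exact if $\cosh^2(2\alpha)/\cosh(2\vartheta\alpha)=e^{2\beta}$. This has a solution $\alpha>0$, since the ratio starts at one and is unbounded. With $\mathcal A$ the adjacency matrix,
\begin{equation}
 K\tp K=\alpha^2\bigl[4(2+\vartheta^2)I+(2-\vartheta^2)\mathcal A\bigr].
\end{equation}
For $\vartheta>\sqrt2$ and even $L$, the leader is staggered and the uniform mode is \emph{last} in the spectrum. It is nevertheless the only mode whose effect is of the order of $\rho^2$.

In this family $\Theta$ is bounded below. Exactness gives $f=\E[m\mid\bm h]$, so $\bar\xi=\E f^2/\rho^2\ge0$. Only the units with positive weights have nonzero filter sums, so $\bar\gamma\ge0$. The identity $\tanh(\alpha(s_i+s_k))=\frac12(s_i+s_k)\tanh2\alpha$ gives $\bar\psi=\E[m\bar\phi]/\rho^2=8\alpha\tanh2\alpha$. Hence $\Theta\ge8\alpha\tanh(2\alpha)\sech^2\Lambda$. By \eqref{eq:flat}, the carrier rule holds for large $L$ at every sufficiently small fixed strength, with no exceptions.

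At $\vartheta=\sqrt2$ all singular values coincide. An arbitrarily small perturbation then selects any prescribed basis in any order, while keeping every $\eta_r$ arbitrarily small. Thus the homogeneous case of \eqref{eq:flat} includes networks whose uniform response is shared among many modes.

\subsection{Equal Gram matrices with opposite rankings}

\begin{theorem}\label{thm:nogo}
Fix $T\ge\Tc$ and $t_0\in(0,1]$. For every sufficiently large $w$, there are two exact, centered, periodic networks of finite range, defined for $L\in10\mathbb N$. They have $3N$ hidden units each and the same $W\tp W$, with distinct leader and carrier. For $L\ge L_0(w)$ and all $t\in[t_0,1]$, their reconstruction errors after attenuation satisfy
\begin{center}
\begin{tabular}{lcc}
\hline
 & leader attenuated & carrier attenuated\\
\hline
first network & $\ge cw^4\rho^2$ & $\le C\rho^2/w$\\
second network & $\le C\rho^2/w$ & $\ge cw^4\rho^2$\\
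\hline
\end{tabular}
\end{center}
Here $c,C>0$ depend only on $T$ and $t_0$.
\end{theorem}

\begin{proof}
\emph{Construction.} Put one hidden unit with weights $(\alpha,\alpha)$ on each bond, where $\cosh2\alpha=e^{2\beta}$. This is the usual exact representation \cite{chen}. Divide the rows by their index modulo five into $\mathsf B=\{0\}$, $\mathsf A=\{2,3\}$ and $\mathsf C=\{1,4\}$. No bond joins $\mathsf A$ to $\mathsf B$. Set $w_{\mathsf B}=2w$, $w_{\mathsf A}=\sqrt3w$ and $w_{\mathsf C}=w$.

Split each row into adjacent pairs of sites. To each pair in class $R$, attach two more hidden units of one of the following kinds:
\[
 \text{copy: }\sqrt2w_R(1,0),\ \sqrt2w_R(0,1);\qquad
 \text{rotated: }w_R(1,1),\ w_R(1,-1).
\]
Either kind multiplies the visible marginal by a constant. For the rotated kind, this is the identity $\cosh(w_R(s_i+s_k))\cosh(w_R(s_i-s_k))=\cosh2w_R$. Either kind adds $2w_R^2I$ to the Gram matrix of the pair.

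For $R\in\{\mathsf A,\mathsf B\}$, let $\mathcal N_R$ have rotated units on $R$ and copy units elsewhere. Both networks are exact, and both have
\[
 K\tp K=\alpha^2(4I+\mathcal A)+2\operatorname{diag}(w_{R(i)}^2),
\]
where $R(i)$ is the class of site $i$.

\emph{Spectrum.} The three-dimensional space of vectors constant on each class is invariant and contains $\bm u_0$. If eigenvalues are degenerate, we use a basis adapted to this space. Its eigenvectors are
\[
 \bm v_R=|R|^{-1/2}\bigl(\bm1_R+O(w^{-2})\bigr)
\]
entrywise, with eigenvalues $2w_R^2+O(1)$ and bounded shape factors. By the Perron--Frobenius theorem, $\bm v_{\mathsf B}$ has positive entries and is the leader of the whole matrix. The uniform contributions of $\bm v_{\mathsf A},\bm v_{\mathsf B},\bm v_{\mathsf C}$ are asymptotically in the ratio $6:4:2$, and those of all other modes vanish. So $\bm v_{\mathsf A}$ is the carrier.

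\emph{Common bounds.} In the rest of the proof, constants are independent of $w$. Every hidden unit touches at most two sites, and every site touches at most six hidden units. Since activations are bounded, $\delta_j(f)\le2/N$ and $\delta_i(p_j)\le1$. For either mode, $\sqrt N|z_j|\le Cw$. Lemma~\ref{lem:fluct}(a) and bounded differences then give
\begin{equation}
 \|f\|_2+\|x\|_2\le C\rho,\qquad \|y\|_2\le Cw\rho,\qquad |\Gamma|\le Cw,\qquad |G|\le1 .
 \label{eq:common}
\end{equation}

\emph{The mode $\bm v_R$ in $\mathcal N_R$.} A rotated pair with hidden states $h,h'$ sends the fields $w_R(h+h')$ and $w_R(h-h')$ to its two sites. One of them is zero, and that site has $|\phi_i|\le4\alpha$. Hence $G\ge c$. The unit $w_R(1,1)$ has $d_j=1$ whenever its two spins disagree, an event of probability bounded below. Hence $D\ge cw^2$. Also $\|x\|_2\ge\sqrt q\,\rho\ge c\rho$. By \eqref{eq:Q} and \eqref{eq:common}, $\|P_t\|_2\ge(ct_0^2w^2-Cw)\rho$. For large $w$, this gives $Q_v(t)\ge cw^4\rho^2$.

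\emph{The other mode in $\mathcal N_R$.} Now $\sqrt Nv_i=O(w^{-2})$ on $R\cup\mathsf C$. Every site outside $R$ has $|\phi_i|\ge\sqrt2w-4\alpha$ for all $\bm h$, so $g_i=O(e^{-w})$ there. Thus $G=O(w^{-2})$. The hidden units fall into three groups:
\begin{itemize}
\item Copy units have $d_j=O(e^{-w})$.
\item Units touching $R$ touch only $R\cup\mathsf C$, so they have $\sqrt Nz_j=O(1/w)$.
\item The remaining bond units have $\sqrt Nz_j=O(1)$. They touch only sites outside $R$, so $\partial_j\widetilde f=O(e^{-w}/N)$.
\end{itemize}
It follows that $\Gamma=O(1/w)$ and $D=O(1)$. By \eqref{eq:common}, $\|P_t-f\|_2\le C\rho/w$, and so $|Q_v(t)|\le C\rho^2/w$.

Finally, fix $w$ and let $L\to\infty$ in \eqref{eq:law}. The networks are exact, so their errors equal $|\Delta_v(t)|$. The first network of the theorem is $\mathcal N_{\mathsf B}$ and the second is $\mathcal N_{\mathsf A}$.
\end{proof}

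The ratio $\sigma_*/\sigma_1$ tends to $\sqrt3/2$ as $w$ grows. Taking $t_0=1/5$ therefore covers equal-norm interventions with $\kappa=\sigma_*/4$ and $\kappa=\sigma_*/2$. In the first network, amplitude makes the right choice between the two modes, while uniform contribution and alignment both make the wrong one. In the second network the roles are exchanged.

\section{Discussion}

The carrier rule follows from homogeneity of the response profiles. When these are constant, a mode affects the reconstructed magnetization only if it overlaps the uniform direction. The network of Theorem~\ref{thm:nogo} has saturated units in some rows and responsive units in others. Its two versions differ by a rotation of the hidden layer, which changes the saturation but leaves $W\tp W$ fixed. The profiles detect this difference, and $Q_v$ ranks the two modes correctly in both versions.

Equation~\eqref{eq:flat} also suggests why contribution and alignment were hard to separate in Ref.~\cite{source}. The scores $\sigma_r^2q_r$, $q_r$ and $q_r/\sigma_r$ are nearly proportional when the competing singular values are close. The linear term of \eqref{eq:score} is a first-order importance score in the sense of Ref.~\cite{molchanov}. What is added here is its reduction to four profiles, and control of the full finite change in the presence of critical fluctuations.

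The results have limits. Their error terms become small only for large lattices, and we have not optimized the constants. At $L=40$ and $T=2.269$, the data of Ref.~\cite{source} give $\rho\approx0.66$, so our bounds do not certify those individual trained networks. Nor do we prove that training preserves \eqref{eq:schur} or produces homogeneous profiles. Below $\Tc$, the law for general networks is first order in $t$, and the comparison at finite strength is proved for convolutional networks. All statements concern one reconstruction step.

Two extensions are immediate. The proof of Theorem~\ref{thm:quartic} uses centering only through $\E f=\E y=0$. It remains valid for any biases with $|\E f|,|\E y|\le\Lambda\rho$, where $y=\bm z\cdot\bm h/\sqrt N$. For even $L$, flipping one sublattice preserves \eqref{eq:schur}. It transfers the results to the staggered magnetization of the antiferromagnet, the observable proposed for further tests in Ref.~\cite{source}.

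\section{Conclusions}

We have derived a response law for singular-mode attenuation in RBMs acting on Ising configurations. At and above the critical temperature, it gives the effect at finite strength and an asymptotically optimal selection among modes of bounded shape factor. For convolutional networks, the carrier rule holds at every temperature and against every other mode, outside a vanishing set of strengths. For general networks it fails, even when the Ising distribution is represented exactly. A ranking valid for all networks must use information beyond the Gram matrix, such as the response profiles introduced here.

\paragraph{Data availability.}
This work is analytical. No simulations were run and no data were generated.

\end{document}
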